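\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ntt}[thm]{Notation}

\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\Aa}{\mathbb{A}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\W}{W_{\geq -1}}
\newcommand{\del}{\partial}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\spn}{span}

\title[Wronskians and Krichever-Novikov algebras]{Wronskians and enveloping algebras of Krichever-Novikov algebras}
\author{Claude}
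\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
    We give a short, self-contained proof of Buzaglo's theorem that the Lie algebra of vector fields on an affine curve has a non-noetherian enveloping algebra. The proof consists of one computation with $3 \times 3$ determinants in an explicit module. It treats singular and nonsingular curves together, and it does not assume Sierra and Walton's theorem on the Witt algebra, which it recovers as a special case.

    The same computation also deals with every infinite-dimensional Lie algebra of rational vector fields on a curve, or of formal vector fields in one variable.
\end{abstract}

\maketitle

\section*{Introduction}

All vector spaces, algebras and derivations are taken over a fixed field $\kk$ of characteristic $0$, which need not be algebraically closed. An enveloping algebra $U(\g)$ is isomorphic to its opposite ring, so the left and right noetherian conditions agree for it. We will work with right ideals.

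It is conjectured that $U(\g)$ is noetherian only when $\g$ is finite-dimensional \cite[Conjecture 0.1]{SierraWalton}; see \cite{Mathieu} for recent progress. Sierra and Walton settled the case of the Witt algebra $\Der(\kk[t,t^{-1}])$, and of its subalgebra $\W = \Der(\kk[t])$, using noncommutative projective geometry \cite{SierraWalton}. More elementary proofs, which study an ideal in an explicit homomorphic image of the enveloping algebra, followed in \cite{SierraWalton2, SierraSpenko}. Buzaglo \cite{Buzaglo} then proved the conjecture for all \emph{Krichever-Novikov algebras}, that is, for the Lie algebras $\LL(C) = \Der(\kk[C])$ with $C$ an affine curve.

\begin{thm}[Theorem \ref{thm:main}]\label{thm:intro main}
    For every affine curve $C$, singular or not, the algebra $U(\LL(C))$ is not noetherian.
\end{thm}

The proof in \cite{Buzaglo} is a reduction to Sierra and Walton's theorem in three steps. A filtration argument, suggested by Etingof, shows that noetherianity is insensitive to passing to a Lie subalgebra of finite codimension. An analysis of ramification lifts a finite-codimensional subalgebra of $\W$ to any nonsingular curve. Finally, singular curves are reached through the normalisation and its conductor. The later generalisations \cite{BellBuzaglo2, BuzagloIngalls} take Theorem \ref{thm:intro main} as an input, and we know of no earlier proof which avoids the reduction.

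Our proof needs neither these three steps nor the case of the Witt algebra. It rests on the following criterion, proved in Section \ref{sec:wronskians}.

\begin{prop}[Proposition \ref{prop:wronskians}]\label{prop:intro wronskians}
    Let $\del$ be a nonzero derivation of a field $K \supseteq \kk$, and let $\g$ be a Lie subalgebra of $K\del$. If $U(\g)$ is noetherian, then the Wronskians $\Wr(f,g,h)$, for $f\del, g\del, h\del \in \g$, span a finite-dimensional space over $\kk$.
\end{prop}

To prove this, we enlarge the $\g$-module $K$ by a single vector $v$, with $f\del \cdot v = f'$. The alternating product of three vector fields kills $K$ and sends $v$ to their Wronskian. It therefore acts with rank at most one, and a right ideal generated by finitely many such products can account for only a finite-dimensional space of Wronskians. Theorem \ref{thm:intro main} follows in Section \ref{sec:curves} by computing $\Wr(1,t,t^n)$.

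The closest earlier arguments are those of Sierra and {\v S}penko \cite[Section 4]{SierraSpenko} and their adaptation to certain subalgebras of $\W$ in the last section of \cite{Buzaglo}. We owe to them the idea of using quadratic elements of the enveloping algebra which act on tensor densities as multiplication operators. Our contribution is to let such elements act on a module where they have rank one. This replaces the analysis of a homomorphic image, and since it involves no grading or degree, it can be carried out on the curve itself. Remark \ref{rem:origins} gives the sources of the other ingredients.

In Section \ref{sec:subalgebras}, which is not needed for Theorem \ref{thm:intro main}, we draw a stronger conclusion from the same criterion.

\begin{thm}[Theorem \ref{thm:subalgebras}]\label{thm:intro subalgebras}
    Let $\del$ be a nonzero derivation of a field $K \supseteq \kk$. No infinite-dimensional Lie subalgebra of $K\del$ has a noetherian enveloping algebra.
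\end{thm}

For subalgebras of $\W$, this was conjectured in \cite{Buzaglo} and proved by Bell and Buzaglo \cite{BellBuzaglo}. For subalgebras of $\LL(C)$ over an algebraically closed field, it is due to Buzaglo and Ingalls \cite{BuzagloIngalls}. Both proofs first classify the subalgebras up to finite codimension. Ours requires no classification, and applies equally to subalgebras of $\kk((t))\frac{d}{dt}$.

\section{Wronskians of vector fields}\label{sec:wronskians}

In this section we show that the noetherianity of $U(\g)$ restricts the Wronskians of elements of $\g$. We begin by fixing notation.

\begin{ntt}\label{ntt:K}
    Let $K$ be a field containing $\kk$, let $\del$ be a nonzero derivation of $K$, and write $f' = \del(f)$. The derivations $f\del$ with $f \in K$ form a Lie algebra $K\del$ over $\kk$, in which
    $$[f\del,g\del] = (fg' - f'g)\del.$$
    For $f,g,h \in K$, and for a Lie subalgebra $\g \subseteq K\del$, put
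    $$\Wr(f,g,h) = \begin{vmatrix} f & g & h \\ f' & g' & h' \\ f'' & g'' & h'' \end{vmatrix}, \qquad V(\g) = \spn_\kk\{\Wr(f,g,h) \mid f\del, g\del, h\del \in \g\}.$$
\end{ntt}

\begin{prop}\label{prop:wronskians}
    Let $\g$ be a Lie subalgebra of $K\del$. If $U(\g)$ is noetherian, then $V(\g)$ is finite-dimensional.
\end{prop}

The proof takes place in the vector space $M = K \oplus \kk v$, where $v$ is a new symbol. Let $\g$ act on $M$ by
$$f\del \cdot a = fa' \quad (a \in K), \qquad f\del \cdot v = f' \in K.$$
This makes $M$ a left $U(\g)$-module: on $K$ it is the natural action, and
$$f\del \cdot (g\del \cdot v) - g\del \cdot (f\del \cdot v) = fg'' - f''g = (fg' - f'g)' = [f\del,g\del] \cdot v.$$
For $x,y,z \in \g$, consider the alternating product
$$s(x,y,z) = x[y,z] + y[z,x] + z[x,y] \in U(\g).$$

\begin{lem}\label{lem:rank one}
    Let $s = s(f\del,g\del,h\del)$, where $f\del, g\del, h\del \in \g$. Then $s \cdot K = 0$ and $s \cdot v = \Wr(f,g,h)$. In particular, $s \cdot M = \kk \Wr(f,g,h)$.
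\end{lem}
\begin{proof}
    We have $[g\del,h\del] = b\del$, where
    $$b = gh' - g'h, \qquad b' = gh'' - g''h, \qquad b'' = (gh''' - g'''h) + (g'h'' - g''h').$$
    The first summand $(f\del)(b\del)$ of $s$ sends $a \in K$ to $fba'' + fb'a'$, and sends $v$ to $fb''$. The other two summands are obtained by permuting $f,g,h$ cyclically.

    Let $D_{ij}$ be the determinant with rows $(f,g,h)$, $(f^{(i)},g^{(i)},h^{(i)})$ and $(f^{(j)},g^{(j)},h^{(j)})$. By expansion along the first row, $D_{ij}$ is the cyclic sum of $f(g^{(i)}h^{(j)} - g^{(j)}h^{(i)})$. Hence
    $$s \cdot a = D_{01}a'' + D_{02}a', \qquad s \cdot v = D_{03} + D_{12}.$$
    Each $D_{0j}$ vanishes because it has a repeated row, and $D_{12} = \Wr(f,g,h)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:wronskians}]
    Since $U(\g)$ is noetherian, the right ideal generated by all the elements $s(x,y,z)$ is generated by finitely many of them, say $s_1, \ldots, s_m$. Given $f\del, g\del, h\del \in \g$, write $s(f\del,g\del,h\del) = \sum_i s_iu_i$ with $u_i \in U(\g)$. Applying both sides to $v$ and using Lemma \ref{lem:rank one}, we get
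    $$\Wr(f,g,h) = \sum_{i = 1}^m s_i \cdot (u_i \cdot v) \in s_1 \cdot M + \ldots + s_m \cdot M.$$
    By the same lemma, each $s_i \cdot M$ has dimension at most one. Thus $\dim_\kk V(\g) \leq m$.
\end{proof}

\begin{rem}\label{rem:origins}
    The module $M$ is the extension defined by the classical divergence cocycle $f\del \mapsto f'$. Equivalently, let $f\del$ act on $K[\lambda]/(\lambda^2)$ by the tensor density formula $f\del + \lambda f'$; then $M$ is the submodule $\kk \oplus \lambda K$, with $v = 1$. Up to a change of variables, this formula is also the homomorphism used in \cite{SierraSpenko} and in the last section of \cite{Buzaglo}. The annihilators of tensor density modules on the line were determined in \cite{ConleyMartin}.

    The element $s(x,y,z)$ is the standard polynomial of degree three. It is well known that it vanishes on vector fields in one variable, viewed as operators on functions, and that alternating products of vector fields give rise to Wronskians; see \cite{KOU, Dzhumadildaev}. For its place in the theory of two-sided ideals of the enveloping algebra of the Witt algebra, see \cite{Petukhov}.
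\end{rem}

\section{Krichever-Novikov algebras}\label{sec:curves}

We now apply Proposition \ref{prop:wronskians} to curves, in the same generality as \cite{Buzaglo}.

\begin{dfn}
    An \emph{affine curve} $C$ is given by its coordinate ring $\kk[C]$, a finitely generated commutative $\kk$-algebra which is a domain of Krull dimension one. Its \emph{Krichever-Novikov algebra} is $\LL(C) = \Der(\kk[C])$.
\end{dfn}

\begin{thm}\label{thm:main}
    For every affine curve $C$, the algebra $U(\LL(C))$ is not noetherian.
\end{thm}
\begin{proof}
    Let $K$ be the field of fractions of $A = \kk[C]$, and choose $t \in A$ transcendental over $\kk$. The extension $K/\kk(t)$ is finite and separable, so $\frac{d}{dt}$ extends to $K$, and a derivation of $K$ is determined by its value at $t$. Thus $\Der(K) = K\frac{d}{dt}$.

    Let $a_1, \ldots, a_r$ generate the algebra $A$, choose $c \in A \setminus \{0\}$ with $c\frac{da_i}{dt} \in A$ for all $i$, and put $\del = c\frac{d}{dt}$. Then $\del(A) \subseteq A$ by the Leibniz rule. Since derivations of $A$ extend uniquely to $K$, we have
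    $$\kk[t]\del \subseteq \LL(C) \subseteq K\del.$$
    With primes denoting $\del$, we have $t' = c$, so for $n \geq 2$,
    \begin{equation}\label{eq:wronskian}
        \Wr(1,t,t^n) = \begin{vmatrix} c & nt^{n-1}c \\ c' & nt^{n-1}c' + n(n-1)t^{n-2}c^2 \end{vmatrix} = n(n-1)c^3t^{n-2}.
    \end{equation}
    These elements of $V(\LL(C))$ are linearly independent, because $c \neq 0$, $t$ is transcendental and $\kk$ has characteristic $0$. By Proposition \ref{prop:wronskians}, $U(\LL(C))$ is not noetherian.
\end{proof}

The proof exhibits a specific chain of right ideals.

\begin{ex}
    Let $U = U(\LL(C))$, let $q_n = s(\del,t\del,t^n\del)$, and let $I_n = q_2U + \ldots + q_nU$. By Lemma \ref{lem:rank one} and \eqref{eq:wronskian}, the space $I_n \cdot M$ has basis $c^3, c^3t, \ldots, c^3t^{n-2}$. Therefore
    $$I_2 \subsetneqq I_3 \subsetneqq I_4 \subsetneqq \cdots.$$
    For $\W$ or the Witt algebra we may take $c = 1$. In the usual basis $e_n = t^{n+1}\frac{d}{dt}$, the generators are then
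    $$q_n = (n-1)e_{-1}e_{n-1} - ne_0e_{n-2} + e_{n-1}e_{-1}.$$
\end{ex}

\begin{rem}
    The argument also covers reduced curves with several components. In that case, the total ring of fractions of $A$ is a finite product of fields; let $K$ be a factor of transcendence degree one. Derivations kill idempotents and so preserve each factor, which gives a homomorphism $\Der(A) \to \Der(K)$. Call its image $\g$. Choose $t \in A$ with transcendental image in $K$, extend $\frac{d}{dt}$ by zero on the other factors, and clear denominators with a non-zero-divisor $c \in A$. Then $\kk[t]\del \subseteq \g \subseteq K\del$ as before, so the quotient $U(\g)$ of $U(\Der(A))$ is not noetherian.
\end{rem}

\section{Subalgebras of $K\del$}\label{sec:subalgebras}

We return to the setting of Notation \ref{ntt:K}, and consider subalgebras for which we have no explicit elements to compute with.

\begin{thm}\label{thm:subalgebras}
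    Let $\g$ be a Lie subalgebra of $K\del$. If $U(\g)$ is noetherian, then $\g$ is finite-dimensional.
\end{thm}

The following piece of linear algebra takes the place of \eqref{eq:wronskian}.

\begin{lem}\label{lem:dichotomy}
    Let $\g$ be a Lie subalgebra of $K\del$.
    \begin{enumerate}
        \item If $V(\g) \neq 0$, then $\dim_\kk \g \leq 3\dim_\kk V(\g)$.
        \item If $V(\g) = 0$, then $[\g,\g]$ is abelian.
    \end{enumerate}
\end{lem}
\begin{proof}
    (1) Choose $f\del, g\del, h\del \in \g$ with $w = \Wr(f,g,h) \neq 0$. For $u\del \in \g$, Cramer's rule expresses the column $(u,u',u'')^T$ in terms of the columns of this Wronskian. The first coordinate reads
    $$wu = \Wr(u,g,h)f + \Wr(f,u,h)g + \Wr(f,g,u)h.$$
    Thus $u\del \mapsto wu$ is an injective linear map from $\g$ to $V(\g)f + V(\g)g + V(\g)h$.

    (2) We may assume that $\g$ is not abelian, and choose $f\del, g\del \in \g$ with $b = fg' - f'g \neq 0$. Let $h\del \in \g$. Since $b \neq 0$, there are $\alpha, \beta \in K$ such that
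    \begin{equation}\label{eq:alpha beta}
        h = \alpha f + \beta g, \qquad h' = \alpha f' + \beta g'.
    \end{equation}
    Then $0 = \Wr(f,g,h) = b(h'' - \alpha f'' - \beta g'')$, so also $h'' = \alpha f'' + \beta g''$. Differentiating \eqref{eq:alpha beta} now gives
    $$\alpha' f + \beta' g = 0, \qquad \alpha' f' + \beta' g' = 0,$$
    and hence $\alpha' = \beta' = 0$. This shows that $\g \subseteq Ff\del + Fg\del$, where $F = \ker(\del)$. The bracket of $K\del$ is $F$-bilinear, so $[\g,\g]$ lies in the abelian Lie algebra $Fb\del$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:subalgebras}]
    If $V(\g) \neq 0$, combine Proposition \ref{prop:wronskians} with Lemma \ref{lem:dichotomy}(1).

    If $V(\g) = 0$, then $\h = [\g,\g]$ and $\g/\h$ are both abelian by Lemma \ref{lem:dichotomy}(2), so $U(\h)$ and $U(\g/\h)$ are polynomial rings. The second is noetherian because it is a quotient of $U(\g)$. The first is noetherian by a standard argument (cf. \cite[Lemma 1.7]{SierraWalton}): by the Poincar\'e-Birkhoff-Witt theorem, $U(\g)$ is a free left $U(\h)$-module, so $I \mapsto IU(\g)$ preserves strict inclusions of right ideals. A noetherian polynomial ring has finitely many variables, so $\h$ and $\g/\h$ are finite-dimensional, and therefore so is $\g$.
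\end{proof}

\end{document}
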